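\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\cL}{{\cal L}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A SERIES TEST FOR THE SURVIVAL OF THE ANCESTRAL ALLELE IN EXCHANGEABLE COALESCENTS}

\begin{abstract}
Let $p_n$ be the probability that the allele of the most recent common ancestor is present in a sample of size $n$ from a $\Xi$-coalescent with infinite-alleles mutation. Let $\gamma_k$ be the mean rate at which the number of blocks decreases when there are $k$ blocks. We assume a logarithmic moment condition, which for $\Lambda$-coalescents reads $\int|\log(1-u)|\,\Lambda(du)<\infty$. We show that, whatever the mutation rate, $p_n$ stays bounded away from zero if $\sum_k k/\gamma_k^2<\infty$ and tends to zero otherwise. The dividing line lies strictly between coming down from infinity and having dust. In the divergent case we determine how much younger the oldest allele is than the common ancestor and, under a regularity assumption, the rate of decay of $p_n$. The same series decides the root reconstruction problem for every irreducible mutation model with finitely many types.

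\vspace{2mm}
\noindent Running head: Survival of the ancestral allele

\vspace{2mm}
\noindent Keywords: Ancestral allele; Coalescent with freeze; Multiple collisions; Oldest allele; Percolation on trees; Root reconstruction

\vspace{2mm}
\noindent AMS Subject Classification: Primary 60J90; 60J27. Secondary 60K35; 92D15
\end{abstract}

\section{Introduction and main results}

An exchangeable coalescent is a Markov process on the partitions of $\mathbb N$ whose blocks merge as time goes on. If only one group of blocks can merge at a time, one obtains the $\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov}. These include Kingman's coalescent ($\Lambda=\delta_0$) and the Bolthausen--Sznitman coalescent ($\Lambda$ uniform on $[0,1]$). The general case is due to M\"ohle and Sagitov \cite{ms} and to Schweinsberg \cite{schw2}. It is parametrized by a finite measure $\Xi$ on the simplex $\Delta$ of all sequences $x_1\ge x_2\ge\cdots\ge0$ with $|x|:=\sum_ix_i\le1$. The $\Lambda$-coalescents correspond to measures carried by the points $(u,0,0,\ldots)$. We assume $\Xi\ne0$, and we put $a:=\Xi(\{0\})$ and $\nu(dx):=1_{\{x\neq0\}}\Xi(dx)/\sum_ix_i^2$.

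Let $(X_0,X_1,\ldots)$ be multinomial with $k$ trials and probabilities $(1-|x|,x_1,x_2,\ldots)$, and let $Y(k,x):=X_0+\sum_{i\ge1}1_{\{X_i\ge1\}}$. By \cite{schw2}, the number of blocks jumps from $k$ to $j$ at rate
\begin{equation}\label{rates}
g_{kj}=a\binom k2 1_{\{j=k-1\}}+\int_\Delta P(Y(k,x)=j)\,\nu(dx),\qquad 1\le j<k.
\end{equation}
Its mean rate of decrease is (see, for instance, Freund and M\"ohle \cite[Appendix]{fm})
\begin{equation}\label{gamma}
\gamma_k:=\sum_{j<k}(k-j)g_{kj}=a\binom k2+\int_\Delta\sum_{i\ge1}\big(kx_i-1+(1-x_i)^k\big)\,\nu(dx).
\end{equation}
Our results are stated in terms of
\[
\ell_k:=\frac{\gamma_k}{k},\qquad s_n:=\sum_{k=2}^n\frac{k}{\gamma_k^2}=\sum_{k=2}^n\frac1{k\ell_k^2},\qquad s_\infty:=\lim_{n\to\infty}s_n .
\]

The restriction of the coalescent to $\{1,\ldots,n\}$, $n\ge2$, defines a tree with $n$ leaves. Time runs upwards from the leaves. The root, at height $T_n$, is the most recent common ancestor of the sample, and we attach an infinite branch above it. Mutations fall on the branches as a Poisson process of rate $r>0$, and each creates a new allele. Let $A_n$ be the age of the oldest allele in the sample. The allele of the root is present in the sample exactly when $A_n>T_n$, so it survives with probability
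\[
p_n=p_n(r):=P(A_n>T_n).
\]

For Kingman's coalescent this probability was studied by Watterson and Donnelly \cite{wd} under the title \emph{Do Eve's alleles live on?} They found that, even for the whole population, the loss of the ancestral allele is possible but not certain. Much is known about the allelic partition under multiple collisions \cite{dgp,fm,moehle}, and allele ages in such models are considered in \cite{eldon}. To our knowledge, however, the question of Watterson and Donnelly has not been answered for this class. If the coalescent comes down from infinity, then $T_n$ is tight and $p_n\ge\E(e^{-rT_n})$ is bounded away from zero. The difficulty lies with the coalescents that stay infinite. There a larger sample offers more lines of descent, but it also pushes the root further into the past.

Our first result holds for every $\Xi$.

\begin{theorem}\label{main1}
For all $r>0$ and $n\ge2$,
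\[
p_n(r)\ \ge\ \exp\Big(-r^2\sum_{k=2}^n\frac{k}{\gamma_k(\gamma_k+rk)}\Big)\ \ge\ e^{-r^2s_n}.
\]
\end{theorem}

For the converse we assume that
\begin{equation}\label{cond}
c:=\int_\Delta\Big(\log\frac1{1-|x|}-|x|\Big)\,\nu(dx)<\infty .
\end{equation}
For $\Lambda$-coalescents, (\ref{cond}) is equivalent to $\int|\log(1-u)|\,\Lambda(du)<\infty$ and places no restriction on $\Lambda$ near $0$. It is the condition under which Kersting, Schweinsberg and Wakolbinger \cite{ksw} prove tightness of the last merger, and it holds for all beta coalescents. For general $\Xi$ it also contains the regularity condition $\int|x|^2\nu(dx)<\infty$ of Limic \cite{limic}. Example 4 in Section \ref{examples} shows that it cannot be dropped.

\begin{theorem}\label{main2}
Suppose that (\ref{cond}) holds, and let $r>0$.
\begin{itemize}
\item[(i)] If $s_\infty<\infty$, then $\inf_np_n(r)>0$.
\item[(ii)] If $s_\infty=\infty$, then $p_n(r)\to0$. Moreover, $(T_n-A_n)/d_n\to1$ in $L^1$, where
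\[
d_n:=\sum_{k=2}^n\frac{r}{k(\ell_k+c)(\ell_k+c+r)}\ \asymp\ s_n .
\]
\end{itemize}
\end{theorem}

The test does not involve $r$. It should be compared with Schweinsberg's criterion \cite{schw1}, by which a $\Lambda$-coalescent with no atom at $1$ comes down from infinity if and only if $\sum_k1/\gamma_k<\infty$. For $\gamma_k\asymp k(\log k)^\theta$ with $\theta\ge0$, coming down from infinity means $\theta>1$ and dust means $\theta=0$. The ancestral allele survives if and only if $\theta>1/2$.

The next theorem shows that the bound in Theorem \ref{main1} is sharp on the logarithmic scale for a natural class of coalescents without dust.

\begin{theorem}\label{main3}
Suppose that $s_\infty=\infty$, that $(\ell_k)$ is slowly varying and tends to infinity, and that
\begin{equation}\label{cond2}
\int_\Delta\frac{|x|^2}{(1-|x|)^\beta}\,\nu(dx)<\infty\quad\mbox{for some }\beta\in(0,1).
\end{equation}
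Then $-\log p_n(r)\sim r^2s_n$ for every $r>0$.
\end{theorem}

Our last result concerns finitely many types. Let $Q$ be the generator of an irreducible Markov chain on a finite set with at least two elements. Start this chain at the root and run it down the tree, independently along different branches. The \emph{root reconstruction problem} asks whether the tree and the types of its leaves retain information about the type of the root. Let $D_n(i,j)$ be the total variation distance between the laws of these data under the root types $i$ and $j$. On regular trees and on Yule trees, reconstruction becomes impossible once the mutation rate exceeds a threshold; see \cite{ekps,gs}. For coalescent trees satisfying (\ref{cond}) there is no such threshold.

\begin{theorem}\label{main4}
There are positive constants $r_1,r_2,C$, depending only on $Q$, such that for all $\Xi$, all $n\ge2$ and all types $i\neq j$,
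\[
\tfrac18\,p_n(r_1)\ \le\ D_n(i,j)\ \le\ C\,p_n(r_2).
\]
In particular, under (\ref{cond}), we have $\inf_nD_n(i,j)>0$ if $s_\infty<\infty$, and $D_n(i,j)\to0$ if $s_\infty=\infty$.
\end{theorem}

The intuition behind the series is as follows. At level $k$, the logarithm of the number of lineages decreases at speed about $\ell_k+c$. If only the lineages that are joined to the sample without a mutation are counted, the speed is about $\ell_k+c+r$. The second count therefore reaches $1$ earlier than the first, by about $d_n$. The last such lineage must then escape mutation for that length of time.

Approximations of the logarithm of the number of blocks have been used for $\Lambda$-coalescents with dust in \cite{gim,ksw,kw}. Without dust, first-order asymptotics of $T_n$ do not suffice here, because $d_n$ is then of smaller order than $T_n$. In Section \ref{lineages} we introduce the relevant Markov chain and prove Theorem \ref{main1}. In Section \ref{age} we expand its absorption time up to an error $o(s_n)$, which gives Theorem \ref{main2}. Theorems \ref{main3} and \ref{main4} are proved in Sections \ref{decay} and \ref{root}. Estimates for a single jump are collected in the appendix.

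We do not classify the coalescents for which $s_\infty=\infty$ and (\ref{cond}) fails.

\section{The number of intact lineages}\label{lineages}

Call a lineage at time $t$ \emph{intact} if it is joined to at least one leaf by a path without mutations. Let $M_t$ be the number of intact lineages. By the consistency and the Markov property of the coalescent, the intact lineages merge among themselves as a $\Xi$-coalescent. Mergers with other lineages do not change their number, and each of them is lost by mutation at rate $r$. Hence $M$ is a Markov chain with $M_0=n$ and rates
\[
g^r_{kj}:=g_{kj}+rk\,1_{\{j=k-1\}},\qquad 1\le j<k,
\]
which jumps from $1$ to $0$ at rate $r$. It counts the active blocks in the coalescent with freeze of \cite{dgp}, and the same rates underlie the recursions in \cite{fm,moehle}.

The chain cannot skip the state $1$. Let $\tau_n$ be the time at which it arrives there, so that $\tau_n\le T_n$. In statements about the chain we allow $r=0$. In that case $M$ is the number of blocks and $\tau_n=T_n$.

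\begin{lemma}\label{gap}
For $r>0$, the difference $A_n-\tau_n$ is exponentially distributed with parameter $r$, and $p_n(r)=\E(e^{-r(T_n-\tau_n)})$.
\end{lemma}

\begin{proof}
The age $A_n$ is the time at which $M$ reaches $0$. Given the whole tree and the mutations up to time $\tau_n$, the mutations above the remaining intact lineage form a Poisson process of rate $r$. Thus $A_n-\tau_n$ is exponential with parameter $r$ and independent of $(\tau_n,T_n)$.
\end{proof}

Put $\cL f(k):=\sum_{j=1}^{k-1}g^r_{kj}(f(j)-f(k))$ for $k\ge2$. Dynkin's formula reads
\begin{equation}\label{dynkin}
f(n)-f(1)=\E\int_0^{\tau_n}(-\cL f)(M_t)\,dt .
\end{equation}
By Lemma \ref{app1}, the sequence $(\ell_k)_{k\ge2}$ is positive and nondecreasing. Part (a) of the next lemma follows the argument of \cite{schw1}.

\begin{lemma}\label{occ}
Let $r\ge0$.
\begin{itemize}
\item[(a)] If $w\ge0$ is nonincreasing on $\{2,3,\ldots\}$, then
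\[
\E\int_0^{\tau_n}w(M_t)\,dt\le\sum_{k=2}^n\frac{w(k)}{\gamma_k+rk}.
\]
\item[(b)] For $m\in\mathbb N$, the expected time that $M$ spends in $(m,2m]$ is at most $3/\ell_{m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $f(k):=\sum_{i=2}^kw(i)/(\gamma_i+ri)$ has nonincreasing increments. Hence
\[
-\cL f(k)\ge\frac{w(k)}{\gamma_k+rk}\sum_j(k-j)g^r_{kj}=w(k),
\]
and (\ref{dynkin}) gives the claim.

(b) Let $f(k):=\min(\max(k,m/2),2m)$. Then $-\cL f\ge0$ and $f(n)-f(1)\le3m/2$. For $m<k\le2m$ and $j<k$ we have $f(k)-f(j)=\min(k-j,k-m/2)\ge(k-j)/2$. For such $k$ it follows that $-\cL f(k)\ge\gamma_k/2\ge m\ell_{m+1}/2$. Apply (\ref{dynkin}) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $h(k):=\E(T_k)$, with $h(1)=0$. If $t_i$ is the coalescence time of the individuals $1$ and $i$, then $T_k=\max(t_2,\ldots,t_k)$. The sequence $(t_i)_{i\ge2}$ is exchangeable, so for $k\ge2$,
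\[
h(k+1)-h(k)=\E(t_{k+1}-T_k)^+\le\E(t_{k+1}-T_{k-1})^+=h(k)-h(k-1).
\]
Thus $h$ is concave. Conditioning on the first jump of the coalescent now gives
\[
1=\sum_jg_{kj}(h(k)-h(j))\ge\gamma_k\,(h(k)-h(k-1)).
\]
It follows that $-\cL h(k)=1+rk(h(k)-h(k-1))\le1+r/\ell_k$. By (\ref{dynkin}) and Lemma \ref{occ}(a),
\begin{equation}\label{mean}
\E(T_n-\tau_n)\le r\,\E\int_0^{\tau_n}\frac{dt}{\ell_{M_t}}\le r\sum_{k=2}^n\frac k{\gamma_k(\gamma_k+rk)}.
\end{equation}
The theorem follows from Lemma \ref{gap} and Jensen's inequality.
\end{proof}

\section{The age of the oldest allele}\label{age}

We measure the jumps of $M$ on the scale of the harmonic numbers $H_k:=\sum_{i=1}^k1/i$. On this scale mutations contribute a drift of exactly $r$. Note that $H_k-H_j\le\log(k/j)\le(k-j)/j$ for $1\le j\le k$. Under (\ref{cond}), Lemma \ref{app2} provides the following three facts:
\begin{gather}
\sum_jg^r_{kj}(H_k-H_j)=\ell_k+c+r-\eta_k,\quad\mbox{where }0\le\eta_k\to0,\label{drift}\\
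\sup_k\sum_jg^r_{kj}\Big(\frac{k-j}k\Big)^2<\infty,\label{square}\\
\sum_{p\ge1}\pi_p<\infty,\quad\mbox{where }\pi_p:=\sup_k\sum_{j<2^{-p}k}g^r_{kj}.\label{tail}
\end{gather}
For $b\ge0$ define
\[
F_b(n):=\sum_{k=2}^n\frac1{k(\ell_k+b)},\qquad n\in\mathbb N .
\]

\begin{proposition}\label{expansion}
If (\ref{cond}) holds and $s_\infty=\infty$, then $\E|\tau_n-F_{c+r}(n)|=o(s_n)$ for every $r\ge0$.
\end{proposition}

\begin{proof}
Put $b:=c+r$ and fix $K\in\mathbb N$. Call a jump $k\to j$ \emph{long} if $j<2^{-K}k$, and \emph{short} otherwise. Let $\varepsilon_K:=\sum_{p\ge0}\pi_{\max(p,K)}$. Since $(\pi_p)$ is nonincreasing and summable, $\varepsilon_K\to0$ as $K\to\infty$.

Summing the increments of $F_b$ over the jumps $k\to j$ of $M$ up to time $\tau_n$, we obtain $F_b(n)=U+V+W$, where
\begin{gather*}
U:=\sum_{\rm short}\frac{H_k-H_j}{\ell_k+b},\qquad
V:=\sum_{\rm short}\ \sum_{i=j+1}^k\frac1i\Big(\frac1{\ell_i+b}-\frac1{\ell_k+b}\Big),\\
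W:=\sum_{\rm long}\ \sum_{i=j+1}^k\frac1{i(\ell_i+b)} .
\end{gather*}

\emph{The term $V$.} A short jump has $H_k-H_j\le K$, so it contributes at most $K\big((\ell_{j+1}+b)^{-1}-(\ell_k+b)^{-1}\big)$. The sets $\{j+1,\ldots,k\}$ belonging to different jumps are disjoint, and $(\ell_k)$ is nondecreasing. Hence $0\le V\le K/\ell_2$.

\emph{The term $W$.} We use a dyadic decomposition as in \cite[Section 2]{ksw}. For $2\le i\le n$ let $B_i$ be the event that the jump from $\{i,\ldots,n\}$ into $\{1,\ldots,i-1\}$ is long. Fix $p\ge0$. While $M$ lies in $(2^p(i-1),2^{p+1}(i-1)]$, long jumps to a state below $i$ occur at rate at most $\pi_{\max(p,K)}$. By Lemma \ref{occ}(b), the expected time spent in this interval is at most $3/\ell_i$. Summing over $p$ gives $P(B_i)\le3\varepsilon_K/\ell_i$. Therefore
\[
\E(W)=\sum_{i=2}^n\frac{P(B_i)}{i(\ell_i+b)}\le3\varepsilon_Ks_n .
\]

\emph{The term $U$.} Since $H_k-H_j\le\log_2(k/j)\le\sum_{p\ge0}1_{\{j<2^{-p}k\}}$, the long jumps contribute at most $\varepsilon_K$ to the sum in (\ref{drift}). The compensator of $U$ is thus
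\[
\tilde U=\int_0^{\tau_n}\Big(1-\frac{e_{M_t}}{\ell_{M_t}+b}\Big)dt,
\quad\mbox{where }0\le e_k\le\bar\eta_k+\varepsilon_K\mbox{ and }\bar\eta_k:=\sup_{i\ge k}\eta_i .
\]
Lemma \ref{occ}(a), together with $\bar\eta_k\to0$ and $s_n\to\infty$, yields
\[
\E|\tau_n-\tilde U|\le\sum_{k=2}^n\frac{\bar\eta_k+\varepsilon_K}{k\ell_k^2}=\varepsilon_Ks_n+o(s_n).
\]
A short jump also satisfies $H_k-H_j\le2^K(k-j)/k$. By (\ref{square}) and Lemma \ref{occ}(a), there is a constant $C_K$ such that
\[
\E(U-\tilde U)^2=\E\int_0^{\tau_n}\sum_{j\ge2^{-K}M_t}g^r_{M_tj}\Big(\frac{H_{M_t}-H_j}{\ell_{M_t}+b}\Big)^2dt
\le C_K\sum_{k=2}^n\frac1{k\ell_k^3}\le\frac{C_K}{\ell_2}\,s_n .
\]
In particular, $\E|U-\tilde U|=o(s_n)$.

Altogether, $\limsup_n\E|\tau_n-F_b(n)|/s_n\le4\varepsilon_K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (i) is contained in Theorem \ref{main1}. For (ii), note that $d_n=F_c(n)-F_{c+r}(n)$ and
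\[
\frac{r\ell_2^2}{(\ell_2+c)(\ell_2+c+r)}\,s_n\le d_n\le rs_n .
\]
Apply Proposition \ref{expansion} with the mutation rates $0$ and $r$. This gives $\E|T_n-\tau_n-d_n|=o(d_n)$, so $T_n-\tau_n\to\infty$ in probability. Both assertions now follow from Lemma \ref{gap}.
\end{proof}

\begin{remark}
The proof uses only the marginal laws of $T_n$ and $\tau_n$. This is possible because, when the series diverges, the fluctuations of each of them are of smaller order than their difference.
\end{remark}

\section{The rate of decay}\label{decay}

Throughout this section the assumptions of Theorem \ref{main3} are in force. Condition (\ref{cond2}) implies (\ref{cond}), and Lemma \ref{app2} shows that $\pi_p=O(2^{-\beta p})$. The letter $C$ denotes constants that do not depend on $j$, $k$ or $n$.

\begin{lemma}\label{generator}
Let $r,b\ge0$ and $\kappa\in\mathbb R$, and put $y_{kj}:=F_b(k)-F_b(j)$. Then, as $k\to\infty$,
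\[
\sum_jg^r_{kj}\,(e^{\kappa y_{kj}}-1)=\kappa+\frac{\kappa(c+r-b)+o(1)}{\ell_k}.
\]
\end{lemma}

\begin{proof}
Write $t:=k/j$. Potter's bound \cite[Theorem 1.5.6]{bgt} gives $\ell_k/\ell_{j+1}\le Ct^{\beta/8}$, so that $y_{kj}\le C\ell_k^{-1}t^{\beta/8}\log t$. Since $\ell_i\to\infty$, we also have $|\kappa|y_{kj}\le C+(\beta/4)\log t$. Hence
\[
|e^{\kappa y_{kj}}-1-\kappa y_{kj}|\le\kappa^2y_{kj}^2e^{|\kappa|y_{kj}}\le C\ell_k^{-2}\,t^{\beta/2}(\log t)^2 .
\]
The sums $\sum_jg^r_{kj}t^{\beta/2}(\log t)^2$ are bounded in $k$. This follows from (\ref{square}) for the terms with $t\le2$, and from $\pi_p=O(2^{-\beta p})$ for the others. We may therefore replace $e^{\kappa y_{kj}}-1$ by $\kappa y_{kj}$, at a total cost of $O(\ell_k^{-2})$.

Next write
\[
y_{kj}=\frac{H_k-H_j}{\ell_k+b}+R_{kj},\qquad\mbox{where }0\le R_{kj}\le\frac{\log t}{\ell_k}\Big(\frac{\ell_k}{\ell_{j+1}}-1\Big).
\]
By (\ref{drift}), the first terms add up to $1+(c+r-b+o(1))/\ell_k$ under the weights $g^r_{kj}$. It remains to show that $\ell_k\sum_jg^r_{kj}R_{kj}\to0$.

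The jumps with $t>2^K$ contribute at most $C\sum_{p\ge K}(p+1)2^{-7\beta p/8}$ to this expression, which is small for large $K$. Now fix $K$, let $t\le2^K$, and put $m:=\lfloor2^{-K-1}k\rfloor$, so that $j\ge2m$. The sequence $(\ell_i)$ is concave by Lemma \ref{app1}, and it is slowly varying. Thus, uniformly in these $j$,
\[
\frac{\ell_k}{\ell_{j+1}}-1\le(k-j)\,\frac{\ell_{2m}-\ell_m}{m\,\ell_{2m}}=o(1)\,\frac{k-j}k .
\]
Since $\log t\le2^K(k-j)/k$, the contribution of these jumps tends to zero by (\ref{square}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main1}, only an upper bound for $p_n$ is needed. Suppose that $\kappa(c+r-b)<0$, and let $f:=e^{-\kappa F_b}$. By Lemma \ref{generator} there is a $k_0\ge2$ such that $\cL f(k)\le\kappa f(k)$ for all $k>k_0$. Let $\sigma_n$ be the first time at which $M\le k_0$. The process $e^{-\kappa t}f(M_t)$, stopped at $\sigma_n$, is a positive supermartingale. Since $f(M_{\sigma_n})\ge\min_{k\le k_0}f(k)>0$, we obtain
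\begin{equation}\label{super}
\E(e^{-\kappa\sigma_n})\le Ce^{-\kappa F_b(n)}.
\end{equation}

Now fix $r>0$ and $0<\varepsilon<r/2$. First apply (\ref{super}) to the chain without mutation, with $b=c+\varepsilon$ and $\kappa=3r$. As $T_n\ge\sigma_n$, this gives
\[
\E(e^{-3rT_n})\le Ce^{-3rF_{c+\varepsilon}(n)}.
\]
Then apply it to the chain with mutation rate $r$, with $b=c+r-\varepsilon$ and $\kappa=-3r/2$. Between $\sigma_n$ and $\tau_n$ there are at most $k_0$ holding times, each with rate at least $2r$. Hence
\[
\E(e^{3r\tau_n/2})\le4^{k_0}\,\E(e^{3r\sigma_n/2})\le Ce^{(3r/2)F_{c+r-\varepsilon}(n)}.
\]
Lemma \ref{gap} and H\"older's inequality with exponents $3$ and $3/2$ yield
\[
p_n(r)\le C\exp\big(-r(F_{c+\varepsilon}(n)-F_{c+r-\varepsilon}(n))\big).
\]
Because $\ell_k\to\infty$ and $s_n\to\infty$, we have $F_{c+\varepsilon}(n)-F_{c+r-\varepsilon}(n)\sim(r-2\varepsilon)s_n$. Let $\varepsilon\to0$.
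\end{proof}

\section{Root reconstruction}\label{root}

The link between reconstruction and percolation holds tree by tree. It rests on the capacity estimates of Lyons \cite{lyons90,lyons92} and on the weighted majority estimator of Evans, Kenyon, Peres and Schulman \cite{ekps}. We include a proof of the form we need.

Fix a finite rooted tree with branch lengths in which every leaf is at distance $T$ from the root. Write $|v|$ for the distance of a vertex $v$ from the root, and $u\wedge v$ for the most recent common ancestor of $u$ and $v$. Under mutation at rate $r$, call a leaf \emph{clear} if its path to the root carries no mutation. Let $q(r)$ be the probability that some leaf is clear. For the $Q$-chain on this tree, let $P_i$ be the law of the leaf types when the root has type $i$. Let $d(i,j)$ be the total variation distance between $P_i$ and $P_j$.

\begin{lemma}\label{tree}
There are positive constants $r_1,r_2,C$, depending only on $Q$, such that $q(r_1)/8\le d(i,j)\le Cq(r_2)$ for all $i\ne j$.
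\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $\|Q\|$ be the operator norm of $Q$ for the supremum norm. Put $r:=r_1:=2\|Q\|$ and $q:=q(r)$. Order the leaves from left to right in a planar embedding, and let $q\mu(u)$ be the probability that $u$ is the first clear leaf. Then $\mu$ is a probability measure on the leaves.

For $u\le v$, the path from $u\wedge v$ to $v$ shares no branch with the paths from the root to the leaves $\le u$. Given that $u$ is the first clear leaf, $v$ is therefore clear with probability $e^{-r(T-|u\wedge v|)}$. Since $v$ is clear with probability $e^{-rT}$, we get $\sum_{u\le v}\mu(u)e^{r|u\wedge v|}=1/q$ for every leaf $v$. Hence
\begin{equation}\label{energy}
\sum_{u,v}\mu(u)\mu(v)e^{r|u\wedge v|}\le\frac2q .
\end{equation}

Let $\xi_v$ be the type of the vertex $v$. Put $f:=1_{\{i\}}$ and $Z:=\sum_u\mu(u)(e^{-TQ}f)(\xi_u)$. Then $\E_iZ=1$ and $\E_jZ=0$. Conditioning on the type of $u\wedge v$, we find for any root type that
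\[
\E\big((e^{-TQ}f)(\xi_u)\,(e^{-TQ}f)(\xi_v)\big)=\E\big((e^{-|u\wedge v|Q}f)(\xi_{u\wedge v})^2\big)\le e^{r|u\wedge v|}.
\]
By (\ref{energy}), both $\E_iZ^2$ and $\E_jZ^2$ are at most $2/q$. The Cauchy--Schwarz inequality now gives
\[
1=(\E_iZ-\E_jZ)^2\le(\E_iZ^2+\E_jZ^2)\cdot2d(i,j)\le 8d(i,j)/q .
\]

\emph{Upper bound.} Couple two $Q$-chains by letting them move independently until they meet, and together afterwards. By irreducibility there are $C_0,\kappa>0$ such that, from any pair of initial states, they differ at time $s$ with probability at most $C_0e^{-\kappa s}$. Run this pair process down the tree, starting from $(i,j)$. Each coordinate is then a $Q$-chain on the tree.

A \emph{cutset} is a set $\Gamma$ of vertices that meets every path from the root to a leaf. If the two coordinates agree on a cutset, they agree at all leaves. Thus $d(i,j)\le C_0m$, where
\[
m:=\min_\Gamma\sum_{v\in\Gamma}e^{-\kappa|v|}\le1 .
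\]
By the max-flow min-cut theorem there is a measure $\mu$ on the leaves, of total mass $m$, which gives mass at most $e^{-\kappa|v|}$ to the leaves below any vertex $v$. In particular, $\mu\{v:|u\wedge v|\ge s\}\le e^{-\kappa s}$ for every leaf $u$ and every $s\in[0,T]$.

Let $r:=r_2:=\kappa/2$ and $Z:=e^{rT}\mu\{\mbox{clear leaves}\}$. Then $\E Z=m$ and
\[
\E Z^2=\sum_{u,v}\mu(u)\mu(v)e^{r|u\wedge v|}\le m^2+m\int_0^Tre^{(r-\kappa)s}\,ds\le2m .
\]
Therefore $q(r_2)\ge(\E Z)^2/\E Z^2\ge m/2$, and $d(i,j)\le2C_0q(r_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The law of the coalescent tree does not depend on the type of the root. Averaging over the tree thus gives $D_n(i,j)=\E(d(i,j))$ and $p_n(r)=\E(q(r))$. The inequalities follow from Lemma \ref{tree}, and the last assertion follows from Theorem \ref{main2}.
\end{proof}

\section{Examples}\label{examples}

\noindent{\bf Example 1.} (Kingman and Bolthausen--Sznitman coalescents)
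For Kingman's coalescent, $\gamma_k=\binom k2$ and both inequalities in (\ref{mean}) are equalities. For the Bolthausen--Sznitman coalescent, $\ell_k=H_k-1$, so $s_\infty<\infty$. In the latter case $T_n\to\infty$ in probability, so any given leaf has lost the ancestral allele with probability tending to one. Nevertheless $\inf_np_n(r)>0$ for every $r$, and root reconstruction is possible for every $Q$.

\vspace{2mm}
\noindent{\bf Example 2.} (Coalescents with dust)
Suppose that $a=0$ and
\[
m:=\int_\Delta\log\frac1{1-|x|}\,\nu(dx)<\infty .
\]
The negative logarithm of the frequency of singletons is then a subordinator \cite{fm,pitman}, and its mean at time $1$ is $m$. By Lemma \ref{app1} and monotone convergence, $\ell_k+c\to m$. Hence $s_\infty=\infty$, the probability $p_n(r)$ tends to zero, and
\[
\frac{T_n-A_n}{\log n}\to\frac1m-\frac1{m+r}\quad\mbox{in }L^1 .
\]
This covers the beta$(\alpha,\alpha')$-coalescents with $\alpha>1$. For $\alpha\le1$ we have $\liminf_k\ell_k/\log k>0$, so $s_\infty<\infty$. Within the beta family, the ancestral allele therefore survives if and only if $\alpha\le1$.

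\vspace{2mm}
\noindent{\bf Example 3.} (A transition between coalescents without dust)
Consider the measures $\Lambda(du)=(1+\log(1/u))^{-\alpha}du$ with $0\le\alpha<1$, which appear in \cite{kw}. These coalescents stay infinite, have no dust, and satisfy (\ref{cond2}). We have $\int_v^1u^{-2}\Lambda(du)\sim v^{-1}(\log(1/v))^{-\alpha}$ as $v\to0$. Lemma \ref{app1} then gives $\ell_k\sim(\log k)^{1-\alpha}/(1-\alpha)$.

For $\alpha<1/2$ the series converges and $\inf_np_n(r)>0$. For $\alpha\ge1/2$, Theorem \ref{main3} yields
\[
-\log p_n(r)\sim
\begin{cases}
\dfrac{r^2}4\,\log\log n&\mbox{if }\alpha=1/2,\\[3mm]
\dfrac{r^2(1-\alpha)^2}{2\alpha-1}\,(\log n)^{2\alpha-1}&\mbox{if }1/2<\alpha<1 .
\end{cases}
\]
By Theorem \ref{main4}, root reconstruction is possible if and only if $\alpha<1/2$.

\vspace{2mm}
\noindent{\bf Example 4.} (Star-shaped coalescent)
For $\Lambda=\delta_1$, condition (\ref{cond}) fails. Here $\gamma_k=k-1$, so $s_\infty=\infty$. All lineages merge at a single standard exponential time $T$, and $p_n(r)=1-\E\big((1-e^{-rT})^n\big)\to1$. Some assumption on the largest mergers is therefore needed in Theorem \ref{main2}(ii).

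\section{Appendix}

This appendix contains the estimates for a single jump that were used above.

\begin{lemma}\label{app1}
For $k\in\mathbb N$,
\[
\ell_k=\frac{a(k-1)}2+\int_\Delta\sum_{i\ge1}\int_0^{x_i}\big(1-(1-v)^{k-1}\big)\,dv\,\nu(dx).
\]
In particular, $(\ell_k)$ is nondecreasing and concave, and $\ell_2=\Xi(\Delta)/2>0$.
\end{lemma}

\begin{proof}
The inner integral equals $x_i-(1-(1-x_i)^k)/k$, so the formula is (\ref{gamma}) divided by $k$. For each $v$, the function $k\mapsto1-(1-v)^{k-1}$ is nondecreasing and concave.
\end{proof}

\begin{lemma}\label{app2}
If (\ref{cond}) holds, then (\ref{drift}), (\ref{square}) and (\ref{tail}) hold for every $r\ge0$. If (\ref{cond2}) holds, then $\pi_p=O(2^{-\beta p})$.
\end{lemma}

\begin{proof}
A mutation causes a jump $k\to k-1$ at rate $rk$. This adds $r$ to the sum in (\ref{drift}), at most $r$ to the sum in (\ref{square}), and nothing to $\pi_p$ for $p\ge1$. We may therefore take $r=0$.

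Condition (\ref{cond}) implies that $|x|<1$ for $\nu$-almost all $x$. Fix such an $x$. Write $u:=|x|$, $Y:=Y(k,x)$ and $B:=k-X_0$, so that $B$ is binomial with parameters $k$ and $u$. If $B\le1$ then $Y=k$, and if $B\ge2$ then $Y\ge k-B+1$. In both cases,
\begin{equation}\label{YB}
(k-Y)^2\le B(B-1)\quad\mbox{and}\quad\frac{(k-Y)^2}Y\le\frac{B(B-1)}{k-B+1}.
\end{equation}

\emph{Proof of (\ref{drift}).} Let $\varphi_k(j):=H_k-H_j-(k-j)/k$ for $0\le j\le k$, with $H_0:=0$. This function is nonnegative and nonincreasing in $j$, and it vanishes at $j=k-1$ and $j=k$. By (\ref{rates}),
\[
\sum_jg_{kj}(H_k-H_j)-\ell_k=\int_\Delta\E(\varphi_k(Y))\,\nu(dx).
\]
From $H_j=\int_0^1(1-s^j)/(1-s)\,ds$ and the substitution $v=u+(1-u)s$ we obtain $\E(H_{X_0})=\int_u^1(1-v^k)/(1-v)\,dv$. Since $Y\ge X_0$, it follows that
\[
\E(\varphi_k(Y))\le\E(\varphi_k(X_0))=\int_0^u\frac{1-v^k}{1-v}\,dv-u\le\log\frac1{1-u}-u .
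\]
Hence $\eta_k\ge0$. On the other hand, $\E(Y-X_0)/k\le\sum_i\min(x_i,1/k)\to0$, so $Y/k\to1-u$ in probability. Thus $\varphi_k(Y)\to-\log(1-u)-u$ in probability, and Fatou's lemma shows that $\eta_k\to0$.

\emph{Proof of (\ref{square}).} By (\ref{YB}), $\E(k-Y)^2\le k^2u^2$. The sum in (\ref{square}) is therefore at most $a/2+\int|x|^2\nu(dx)\le a/2+2c$.

\emph{Proof of (\ref{tail}).} By (\ref{YB}),
\[
\E\Big(\frac{(k-Y)^2}{kY}\Big)\le\sum_{i=2}^k\binom{k-1}{i-2}u^i(1-u)^{k-i}\le\frac{u^2}{1-u}.
\]
If $Y<2^{-p}k$ with $p\ge1$, then $(k-Y)^2/(kY)\ge2^p/4$. The Kingman part of the rates produces no such jump. With $z(x):=4|x|^2/(1-|x|)$, Markov's inequality gives
\[
\pi_p\le\int_\Delta\min(1,2^{-p}z(x))\,\nu(dx).
\]
There are absolute constants $C$ and $C'$ such that
\[
\sum_{p\ge1}\min(1,2^{-p}z(x))\le C\log(1+z(x))\le C'\Big(\log\frac1{1-|x|}-|x|\Big).
\]
Indeed, the last two expressions are both of order $|x|^2$ as $|x|\to0$, and both of order $-\log(1-|x|)$ as $|x|\to1$. This proves (\ref{tail}). Finally,
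\[
\min(1,2^{-p}z(x))\le2^{-\beta p}\min(z(x),z(x)^\beta)\le16\cdot2^{-\beta p}\frac{|x|^2}{(1-|x|)^\beta},
\]
which proves the last assertion.
\end{proof}

\end{document}
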